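# THE LIFETIME OF HAWKING RADIATION IN TAMED VACUUM

Claude

*Autonomous unpublished manuscript*

**Abstract**

A collapse in which no blueshift exceeds $B$ is known to draw Hawking radiation from the vacuum during a time of order $M\ln B$. With a Planckian bound on frequencies this is the time $M\ln M$ after which, according to Englert, the star itself must become the source. We show that this limit is a consequence of spherical symmetry. A free massless Dirac field is treated in four dimensions, with all its partial waves, outside a light-like shell which ends its collapse behind a static lossless wall. If the wall mixes partial waves through a typical unitary matrix, the in-vacuum alone produces Hawking's state, greybody factors included, up to any time small compared to $MB$. This time is optimal: afterwards every wall that mixes only the waves propagating at its surface is dark. An explicit local wall reaches $M\sqrt B/\ln B$. In the tamed vacuum the duration of the radiation thus rises from $M\ln M$ to $M^2$, without a horizon, modified dispersion, interactions or a heat bath.

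## 1. Introduction.

In Hawking's derivation$^{[1]}$, the quantum emitted at retarded time $u$ by a black hole of mass $M$ descends from a vacuum fluctuation of frequency $M^{-1}e^{u/4M}$, in Planck units. This passes the Planck scale after a time of order $M\ln M$ $^{[2]}$. Englert$^{[3]}$ proposed to admit only backgrounds in which such fluctuations play no part. In this "tamed" vacuum a collapsing shell stops outside its Schwarzschild radius and forms a horizonless object, the achronon. He concluded that the vacuum supplies the radiation for a time $M\ln M$ only, and that the constituents of the star must supply the rest.

Later work has found the same logarithm. In the s-wave approximation, a collapse which stops at a blueshift $B$ radiates thermally for a time $4M\ln B$, followed by bursts and transients$^{[4],[5]}$. Nonlocal theories which decouple the transplanckian modes switch the radiation off, or make it fade, after a time of the same order$^{[6]}$.

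Longer emission has been obtained by adding an ingredient. Modified dispersion preserves the radiation of a horizon at the price of local Lorentz invariance$^{[7]}$. A star that keeps pulsating emits a flux resembling Hawking's$^{[8]}$. A brick wall$^{[9]}$, or another very compact surface, radiates like a black hole if its atmosphere is taken to be thermal and is kept so by interactions or by a bath$^{[10],[11],[12]}$. In particular, Mathur and Mehta$^{[10]}$ argue that quanta which fall back on the surface thermalize and are re-emitted with other angular momenta.

We shall prove that none of these ingredients is needed. During the time $M\ln B$ the collapse populates thermally a number of partial waves of order $B$. Nearly all of them are trapped by the centrifugal barrier, and a spherical achronon leaves this cloud locked in. A lossless surface which is not spherically symmetric transfers it to the few partial waves that escape. The radiation is then Hawking's, and it lasts until the cloud is exhausted, after a time of order $MB$.

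The time in question is the Heisenberg time of chaotic scattering$^{[13]}$, and diffuse scattering at a stretched horizon has been used before as a model of scrambling$^{[14]}$. What is new here is the derivation of the outgoing quantum state from the in-vacuum over this whole period, together with a matching upper bound on its duration. The geometry and the wall are prescribed throughout.

Section 2 defines the model and states the results. Section 3 determines the vacuum on the shell and the propagation of each partial wave. In section 4 we show that any wall which sends low partial waves into the cloud radiates like a black hole. Section 5 establishes how long this can last, and section 6 discusses the consequences for the achronon.

## 2. The Shell and its Wall.

Outside the shell the metric is
$$ds^2=g\,du\,dv-r^2d\Omega^2,\qquad g=1-\frac{2M}{r},\qquad u=t-x,\quad v=t+x, \tag{1}$$
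with $x=r-2M+2M\ln(r/2M-1)$. As in reference [3], the shell is light-like and encloses flat space. It lies at $v=0$. Along it the Minkowskian retarded time is $U=-2r$, so that $dU/du=g$.

We place a wall at $x=-L$ and put
$$B=e^{L/2M}. \tag{2}$$
On the wall $g\simeq 1/B$. Hence $B$ is the largest blueshift met in tracing back into the shell a ray which left it outside the wall. For quanta of frequency $1/M$, the criterion of reference [3] reads $B\lesssim M$. From now on we take $4M$ as the unit of length and write $\Lambda=\sqrt B=e^L$.

The shell passes the wall at $t=L$. The wall then closes, and it is closed for $t\ge t_1=L+1$. Behind it the shell stops in any manner, so that no horizon forms.

The massless Dirac field, suitably rescaled, has an outgoing part $\psi_+$ and an ingoing part $\psi_-$. Each is a two-component spinor on the sphere, and
$$(\partial_t\pm\partial_x)\psi_\pm=-iW\mathcal D\,\psi_\mp,\qquad W=\frac{\sqrt g}{r}\le 2e^{x}. \tag{3}$$
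Here $\mathcal D$ is the Dirac operator of the unit sphere. A channel $j$ is an eigenvector of $\mathcal D$ with eigenvalue $\pm k$, $k=1,2,\dots$, and of $J_z$ with eigenvalue $m$, $|m|<k$. There are $4k$ channels for each $k$.

The closed wall imposes
$$\psi_+(t,-L)=S\,\psi_-(t,-L), \tag{4}$$
where $S$ is a constant unitary operator on the channels. The choice $S=1$ is the bag condition. Such a wall has no degrees of freedom, absorbs nothing and does no work. About the closing we assume only that the field entering the exterior during $L<t<t_1$ obeys the canonical anticommutation relations. Its state is arbitrary. The field coming from $\mathcal I^-$ is in the vacuum.

A packet $f(u)$ is a smooth function of compact support lying in one channel. Let $A(f)$ be the outgoing field on $\mathcal I^+$ smeared with $f^*$. Its operator norm is the $L^2$ norm $\|f\|$, and the same holds for the field smeared on any other surface. With $f^s(u)=f(u-s)$, the radiation at time $s$ is described by
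$$G_s=\langle A(f_2^s)^\dagger A(f_1^s)\rangle . \tag{5}$$
In the vacuum and in Hawking's state this takes the values
$$G_0=(f_1,\theta(-\omega)f_2),\qquad G_H=\big(f_1,[\Gamma F+(1-\Gamma)\theta(-\omega)]f_2\big), \tag{6}$$
where $F(\omega)=1/(e^{2\pi\omega}+1)$. The greybody factor is $\Gamma=1-|\mathcal R|^2$, where $\mathcal R_k(\omega)$ is the reflection amplitude of the black hole. We shall use the standard scattering theory of Eq.(3) at fixed $k$ $^{[15]}$: scattering is unitary, $\Gamma_k(\omega)>0$, and the Jost solutions are continuous up to real $\omega\ne0$.

We average over times of order $T$ by
$$\overline{X}=2\eta\int_0^\infty ds\,e^{-2\eta s}X(s),\qquad \eta=\frac1{2T}, \tag{7}$$
and put $\Delta_H=\overline{|G_s-G_H|}$ and $\Delta_0=\overline{|G_s-G_0|}$. If $\Delta_H\to0$, then $G_s$ is close to $G_H$ at all but a vanishing fraction of the times in $[0,T]$. Finally,
$$\tau_k=2+2\max\big(0,\ln(\Lambda/k)\big) \tag{8}$$
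is roughly the duration of a round trip between the wall and the centrifugal barrier.

All limits below are taken with $B\to\infty$ and $T/L\to\infty$, the packets being fixed. We shall prove three statements.

**(A)** *Let $S$ be Haar distributed on the $N=2K(K+1)$ channels with $k\le K$, and equal to $1$ on the others. Let $K\ge\ln B$ and $K/\Lambda\to0$. If $T/(N\tau_K)\to0$, the mean of $\Delta_H$ over $S$ tends to zero.*

**(B)** *Let $S$ be multiplication by $e^{ip\varphi}$, where $\varphi$ is the azimuth and $p=\lceil\ln B\rceil$. This wall is local. If $Tp/\Lambda\to0$, then $\Delta_H\to0$.*

**(C)** *Let $S$ be any wall which leaves invariant a set $\mathcal C$ of channels with $k\le\Lambda$, containing those of the packets. If $T/\sum_{j\in\mathcal C}\tau_{k_j}\to\infty$, then $\Delta_0\to0$.*

The condition $k\le\Lambda$ selects the waves which propagate at the wall at Hawking frequencies.

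For $\mathcal C=\{k\le K\}$ the sum in (C) is of order $N\tau_K$, so (A) and (C) locate the same threshold. The sum is never larger than a constant times $B$. Conversely, whenever $T/B\to0$, the choice $K\simeq(TB)^{1/4}$ satisfies the hypotheses of (A). A spherically symmetric wall mixes only the two channels with given $k$ and $m$, and (C) then recovers the time $\ln B$. Restoring units, the lifetimes are as follows.

| Wall | Lifetime | For $B\sim M$ |
|---|---|---|
| spherically symmetric | at most $M\ln B$ | $M\ln M$ |
| local, statement (B) | at least $M\sqrt B/\ln B$ | $M^{3/2}/\ln M$ |
| typical, and optimal | $MB$ | $M^2$ |

## 3. The Vacuum on the Shell and the Trapped Waves.

We need the state of $\psi_+$ on the shell uniformly in $k$. The thermal character of the Minkowski vacuum on a light cone is known$^{[16]}$, and we derive the form that we shall use. The sign of the eigenvalue of $\mathcal D$ can be absorbed in $\psi_-$, so we take it positive.

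Inside the shell, Eq.(3) holds with $x=r$ and $W=1/r$. The regular mode of frequency $\omega$, of either sign, has on the shell the outgoing component $\phi(\omega r)$, where
$$\phi(y)=e^{iy}\,y\,[\,j_{k-1}(y)+ij_k(y)\,]. \tag{9}$$
This function is entire, and in the closed upper half plane it equals $(-i)^ke^{2iy}+O(1/|y|)$.

The vacuum is invariant under dilatations about the tip of the cone, so its covariance is diagonal on the functions $r^{-1/2-i\nu}$. Their overlaps with the modes of positive and negative frequency are $|\omega|^{-1/2-i\nu}m_\pm$, with
$$m_\pm=\int_0^\infty dy\,y^{-1/2+i\nu}\phi(\pm y),\qquad m_+=ie^{-\pi\nu}m_- . \tag{10}$$
The second relation follows by rotating the contour through the upper half plane. The occupation is therefore $|m_-|^2/(|m_+|^2+|m_-|^2)=1/(1+e^{-2\pi\nu})$, whatever $k$. The same rotation applies to $\phi=e^{2iy}$, that is, to the waves $e^{-i\omega U}$. Thus every channel is, on the shell, exactly in the vacuum of a chiral fermion with coordinate $U$.

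Now $U$ is an analytic function of $Y=e^{-u}$ near $Y=0$, with nonzero derivative. The chiral vacuum in the coordinate $-Y$ has the covariance $F(\omega)$ with respect to $u$. Up to a constant factor, the two covariances differ by the kernel
$$\frac{\sqrt{U'(Y_1)U'(Y_2)}}{|U(Y_1)-U(Y_2)|}\,{\rm sgn}(Y_1-Y_2)-\frac1{Y_1-Y_2},$$
which is bounded. On $0<Y<e^{-u_0}$ its Hilbert–Schmidt norm is $O(e^{-u_0})$. Hence, on functions supported in $u>u_0$ and uniformly in $k$,
$$\text{covariance on the shell}=F(\omega)+O(e^{-u_0}). \tag{11}$$

We turn to the exterior. Put $q=kW$, and consider the time dependence $e^{-izt}$ with $z=\omega-i\eta$. Eq.(3) becomes
$$w_+'=izw_+-iqw_-,\qquad w_-'=-izw_-+iqw_+ . \tag{12}$$
Let $w$ be the solution which decays as $x\to\infty$, normalized by $w_-(-L)=1$. Define $R_j$ and $Z_j$ by $w_+(-L)=R_j$ and $w_-\sim Z_je^{-iz(x+L)}$ at infinity. The bilinears
$$\rho=|w_-|^2+|w_+|^2,\qquad J=|w_-|^2-|w_+|^2,\qquad Q+iP=2w_+^*w_-$$
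satisfy $\rho^2=J^2+P^2+Q^2$ and
$$J'=-2\eta\rho,\qquad \rho'=2qP-2\eta J,\qquad P'=2q\rho-2\omega Q,\qquad Q'=2\omega P. \tag{13}$$
Thus $J$ is positive and decreasing. So is $Je^{2\eta(x+L)}$, whose limit is $|Z_j|^2$. It follows that
$$y_k\equiv1-|R_j|^2=J(-L)=2\eta\int_{-L}^\infty\rho\,dx\ \ge\ |Z_j|^2 . \tag{14}$$

Three estimates of $y_k$ are required. In them $c$ and $C$ denote positive constants independent of $k$, $L$ and $\eta$.

*A lower bound.* We have $|(\ln\rho)'|\le2q+2\eta$ and $1\le\rho(-L)\le2$. For $k\le\Lambda$, the integral of $q$ up to $x=1-\ln k$ is at most $2e$, so $\rho\ge c$ on an interval of length $\tau_k/2$. For $k>\Lambda$ the same holds on an interval of length $\Lambda/k$. For every $\omega$ we obtain
$$y_k\ge c\,\eta\tau_k\quad(k\le\Lambda),\qquad y_k\ge c\,\eta\Lambda/k\quad(k>\Lambda). \tag{15}$$

*An upper bound.* For $\omega\neq0$, with $C$ locally uniform in $\omega$,
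$$y_k\le C\,(\eta\tau_k+e^{-k}). \tag{16}$$
Since $y_k\le1$, we may take $k$ large. Let $[x_k,X_1]$ be the interval of $x\geq -L$ on which $q\ge2|\omega|$, and let $X_2>X_1$ be the point where $q=|\omega|/4$. We proceed inwards from infinity.

Beyond $X_2$, put $E=\rho-qQ/\omega$, so that $E\ge\frac34\rho$. Eq.(13) gives
$$(E-J)'=2\eta(\rho-J)-q'Q/\omega\ge-|q'|\rho/|\omega| .$$
There $q$ is monotonic. Integration to infinity yields $\frac34\rho\le J(X_2)+\frac14\sup\rho$, and therefore $\rho(X_2)\le2J(X_2)$.

Both $X_2-X_1$ and the integral of $q$ over $[X_1,X_2]$ are at most $Ck$. Hence $\rho(X_1)\le e^{Ck}J_1$, where $J_1=J(X_1)$.

Under the barrier, $P'\ge q\rho\ge q\sqrt{P^2+J_1^2}$. The function ${\rm arsinh}(P/J_1)$ therefore increases from $x_k$ to $X_1$ by at least $\int q\,dx\ge k\ln(k/C)$. Its final value is at most $Ck+1$. For large $k$ it follows that
$$J_1\le\rho(X_1)\le e^{Ck}J_1\le e^{-k}\rho(x_k).$$
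Moreover $2|\omega|\int_{x_k}^{X_1}\rho\,dx\le P(X_1)-P(x_k)\le2\rho(x_k)$. Together these give
$$J(x_k)\le\big(e^{-k}+2\eta/|\omega|\big)\rho(x_k). \tag{17}$$

Lastly, either $x_k=-L$ or $x_k=-\ln k+O(1)$. Thus $\rho\le C$ on $[-L,x_k]$, and this interval contributes at most $C\eta\tau_k$ to Eq.(14). This proves Eq.(16).

*The cloud.* Given $K$ with $\Lambda/K\to\infty$, we call "the cloud" the channels with
$$\ln T\le k\le K. \tag{18}$$
Put $d=\sqrt{\ln(\Lambda/K)}$ and $\ell_k=2(L-\ln k-d)$. On the interval $-L\le x\le-\ln k-d$ the integral of $q$ is at most $2e^{-d}$. Propagation there is nearly free, and uniformly in $\omega$
$$w_+=R_je^{i\omega(x+L)}+O(e^{-d}+\eta L),\qquad |w_-|=1+O(e^{-d}+\eta L). \tag{19}$$
In the cloud $e^{-k}\le2\eta$, so Eq.(16) gives $|R_j|\to1$. The free interval contributes $2\eta\ell_k(1+o(1))$ to Eq.(14). By Eq.(17), the rest contributes $O(\eta d)$. At each $\omega\ne0$, uniformly in the cloud, we thus have
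$$y_k=2\eta\ell_k\,(1+o(1)). \tag{20}$$

## 4. Radiance of the Cloud.

As usual$^{[1],[17]}$, we evaluate $A(f^s)$ by propagating the packet backwards. Let $f$ lie in the channel $e$. A fixed shift of $s$ is immaterial, so we take its support in $u<0$.

Let $\psi$ be the solution of Eqs.(3) and (4), with the wall closed at all times, whose data on $\mathcal I^+$ are $f$. Then $A(f^s)$ is the field on the slice $t=t_1$ smeared with $\psi(t_1-s)$.

Write $\psi=\psi^0+\psi^1$. The part $\psi^0$ has the data $f$ and satisfies $\psi^0_-=0$ at the wall. It describes the first passage of the packet, and we denote its value $\psi_+^0(t,-L)$ by $b(t)$. The part $\psi^1$ has no data on $\mathcal I^+$ and is generated by its wall value $a(t)=\psi^1_-(t,-L)$. We also put $\alpha(t)=\psi^1_+(t,-L)$. All three functions vanish for $t>-L$.

A hat will denote the transform $\int dt\,e^{izt}$. In channel $j$ we have $\hat\psi^1=\hat a_jw$, so $\hat\alpha=R\hat a$ with $R={\rm diag}(R_j)$. Eq.(4) becomes
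$$\hat a=(S-R)^{-1}\hat b . \tag{21}$$
The Wronskian of $\hat\psi^0$ and $w$ is constant. Evaluating it at the wall and at infinity gives $\hat b=Z_ee^{-izL}\hat f$, whence $|\hat b|^2\le y_e|\hat f|^2$.

Taking norms in $S\hat a=\hat b+R\hat a$ gives
$$\sum_jy_j|\hat a_j|^2\le|\hat b|^2+2|\hat b||\hat a_e| .$$
Keeping only the term $j=e$ shows that $|\hat a_e|\le3|\hat b|/y_e$. Therefore, for every wall,
$$\sum_jy_j|\hat a_j|^2\le7|\hat f(z)|^2 . \tag{22}$$
The right side is bounded by $C/(1+\omega^2)$. By dominated convergence, we may thus take limits at fixed $\omega\ne0$ in all that follows.

The norm of $\psi^1_j$ at a given time equals the net flux $|a_j|^2-|\alpha_j|^2$ integrated over later times. Averaging with Eq.(7) and using Parseval's identity,
$$\overline{\|\psi_j^1(t_1-s)\|^2}=e^{-2\eta t_1}\mu_j,\qquad \mu_j\equiv\int\frac{d\omega}{2\pi}\,y_j|\hat a_j|^2 . \tag{23}$$
So $\mu_j$ is the weight with which the ancestor of the packet is found in channel $j$. The result of this section is the following form of Kirchhoff's law.

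*If, for all packets in the channels of $f_1$ and $f_2$, the total weight $\sum\mu_j$ outside the cloud tends to zero, then $\Delta_H\to0$.*

Call a function or an operator depending on $s$ negligible if the average of its squared norm tends to zero. By Eq.(23), the channels of $\psi^1$ outside the cloud are negligible.

The part $\psi^0$ tends, as $L\to\infty$, to the solution of the black hole scattering problem. Since $T\gg L$, we have $s-L\to\infty$ on all but a vanishing part of the average. At the time $t_1$ the transmitted wave has then been absorbed, and the reflected wave $\mathcal Rf^s$ lies at $v>1$. This region meets neither the shell nor the closing wall. Up to a negligible term, $\psi^0$ therefore contributes the field $\Psi_{\mathcal I^-}(\mathcal Rf^s)$ on $\mathcal I^-$.

Consider next a channel of the cloud. Conservation of the current carries the field from the slice $t_1$ to three surfaces: the shell, the part $v>0$ of $\mathcal I^-$, and the wall during $L<t<t_1$. The wall terms are bounded by the norms of $a_j$ and $\alpha_j$ in a time window of unit length. By Eq.(15) their mean square is at most
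$$C\eta\int d\omega\,|\hat a_j|^2\le C\mu_j/\tau_K ,$$
and their sum is negligible. This is why the details of the closing do not matter. As in Eq.(23), the data on the other two surfaces have the total mean square $e^{-2\eta L}\mu_j$.

The data on the shell are $\psi^1_+(u/2-s,-u/2)$. Let $I_k$ be the interval $2\ln k+2d\le u\le2L$, of length $\ell_k$, and put $\beta_j(t)=e^{\eta t}\alpha_j(t)$. By Eq.(19), the data on $I_k$ agree with
$$\gamma_j^s(u)=e^{\eta s}\,1_{I_k}(u)\,\beta_j(u-L-s) \tag{24}$$
up to an error of mean square $O\big((e^{-d}+\eta L)^2\mu_j\big)$. The function in Eq.(24) vanishes for $s<0$. Summing over the cloud and using Eq.(20), we find
$$\overline{\|\gamma^s\|^2}=\sum_j2\eta\ell_k\int\frac{d\omega}{2\pi}|R_j\hat a_j|^2=\sum_j\mu_j+o(1).$$
Thus $\gamma^s$ exhausts the available norm, and all remaining data are negligible. We have shown that
$$A(f^s)=\Psi_{\mathcal I^-}(\mathcal Rf^s)+\Psi_{\rm shell}(\gamma^s)+\text{negligible}. \tag{25}$$
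The ancestor $\gamma^s$ leaves the shell at $u\le2L$, however large $s$ may be. Its blueshift is therefore at most of order $B$.

The two terms of Eq.(25) lie at different values of $k$, so they are uncorrelated in the in-vacuum. Eq.(11) gives, with an error whose average modulus tends to zero,
$$G_s\simeq\big(f_1,(1-\Gamma)\theta(-\omega)f_2\big)+(\gamma_1^s,F\gamma_2^s). \tag{26}$$

It remains to move $F$ onto the packet. The Fourier transform of $1_{I_k}$ at frequency $\nu$ is bounded by $2/|\nu|$, and $|F(\omega+\nu)-F(\omega)|\le\min(1,C|\nu|)$. Parseval's identity then gives
$$\int ds\,\big\|[F,1_{I_k}]\,\beta_j(\cdot-s)\big\|^2\le C\|\beta_j\|^2 ,$$
with $C$ independent of the interval. The commutator contributes at most $C\eta\sum_j\|\beta_j\|^2\le C/\tau_K$ to the mean square, and is negligible.

Now choose a packet $f_3$ with $\|Ff_2-f_3\|<\epsilon$. The map from $\hat f$ to $\hat a$ acts at fixed $\omega$, so Eqs.(15) and (22) give
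$$\limsup\ \overline{\|F\gamma_2^s-\gamma_3^s\|^2}\le C\epsilon^2 .$$
On the other hand, taking anticommutators in Eq.(25) shows that
$$(\gamma_1^s,\gamma_3^s)\simeq(f_1,f_3)-(\mathcal Rf_1,\mathcal Rf_3)=(f_1,\Gamma f_3).$$
Letting $\epsilon\to0$, the last term of Eq.(26) becomes $(f_1,\Gamma Ff_2)$. Hence $\Delta_H\to0$, as asserted.

Eq.(25) holds in operator norm, and the in-vacuum is Gaussian. All higher correlation functions of fixed packets therefore converge to Hawking's values in the same sense.

## 5. The Lifetime of the Radiation.

**The typical wall.** We first show that, for $S$ Haar distributed on $U(N)$ and $R$ diagonal with $\|R\|\le\varrho<1$,
$$\mathbb E\,\big|\langle j|(S-R)^{-1}|e\rangle\big|^2\le\frac{2}{N(1-\varrho^2)} . \tag{27}$$
The left side is subharmonic in each entry of $R$. Its maximum is therefore attained at some $R=\varrho V$ with $V$ unitary. The matrix $X=S^\dagger V$ is again Haar distributed, and
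$$(S-\varrho V)^{-1}=\sum_{n\ge1}\varrho^{n-1}X^nV^\dagger .$$
Different powers are orthogonal, by invariance under $X\to e^{i\theta}X$.

It is known$^{[18]}$ that $\mathbb E|{\rm tr}X^n|^2=\min(n,N)$. For a unit vector $\xi$, invariance under conjugation then gives
$$\mathbb E|\langle\xi|X^n|\xi\rangle|^2=\frac{N+\min(n,N)}{N(N+1)}\le\frac2N .$$
For a unit vector $\xi'$ orthogonal to $\xi$, the same invariance gives $\mathbb E|\langle\xi'|X^n|\xi\rangle|^2\le1/(N-1)\le2/N$, and it makes the cross terms vanish. Every matrix element between unit vectors thus has mean square at most $2/N$. Summing over $n$ proves Eq.(27).

In the situation of (A) there is no weight at $k>K$. By Eq.(15) we may take $1-\varrho^2=c\eta\tau_K$. Eqs.(16) and (27) bound the remaining weight outside the cloud:
$$\mathbb E\sum_{k_j<\ln T}y_j|\hat a_j|^2\le\frac{C|\hat f|^2}{N\eta\tau_K}\sum_{k<\ln T}k\,(\eta\tau_k+e^{-k})\le C|\hat f|^2\left[\frac{(\ln K)^3}{K^2}+\frac{T}{N\tau_K}\right]. \tag{28}$$
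We have used $\tau_k/\tau_K\le1+\ln K$, and $\ln T\le C\ln K$, which follows from $T\le N\tau_K$ and $K\ge\ln B$. The bracket tends to zero. By section 4, $\Delta_H$ tends to zero in probability. As it is bounded, (A) follows.

**The local wall.** For $S=e^{ip\varphi}$, Eq.(21) is solved by
$$\hat a=\sum_{n\ge1}\hat a^{(n)},\qquad \hat a^{(1)}=S^\dagger\hat b,\qquad \hat a^{(n+1)}=S^\dagger R\,\hat a^{(n)} . \tag{29}$$
The $n$-th term has $J_z=m_n=m_e-np$. The terms are therefore orthogonal, and the weight of the $n$-th one at frequency $\omega$ is $\|\hat a^{(n)}\|^2-\|\hat a^{(n+1)}\|^2$. All of them have $k>|m_n|\ge p-k_e\ge\ln T$, so none lies below the cloud. We take $K=\sqrt{Tp\Lambda}$, for which $K/\Lambda\to0$ and $Tp/K\to0$. We must show that little weight lies above $K$.

In the sector $m$, the operator $\mathcal D$ acts on $L^2(d\theta)$ as $-i\sigma_1\partial_\theta+\sigma_2m/\sin\theta$. Its square is
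$$-\partial_\theta^2+\frac{m^2-\sigma_3m\cos\theta}{\sin^2\theta}\ \ge\ \frac{(|m|-1)^2}{\sin^2\theta}\qquad(|m|>1).$$
Lowering $m$ by $p$ adds the term $-\sigma_2p/\sin\theta$ to $\mathcal D$. Since $R$ is a contraction commuting with $\mathcal D$,
$$\|\mathcal D\hat a^{(n+1)}\|\le\Big(1+\frac p{|m_n|-1}\Big)\|\mathcal D\hat a^{(n)}\|=\frac{|m_{n+1}|-1}{|m_n|-1}\,\|\mathcal D\hat a^{(n)}\| . \tag{30}$$

To start this recursion, multiply the harmonic $e$ by a smooth function of $\theta$ which removes polar caps of radius $\delta$. The removed part carries a total weight at most $C\delta^2|\hat b|^2$, and we let $\delta\to0$ at the end. For the remaining part, $\|\mathcal D\hat a^{(1)}\|\le C_\delta\,p|\hat b|$. The product in Eq.(30) telescopes, and gives $\|\mathcal D\hat a^{(n)}\|\le C_\delta\,np|\hat b|$.

This bound also shows that no norm escapes to infinite $m$, so that Eq.(29) defines a unitary evolution. Indeed, if $\|\hat a^{(n)}\|$ stayed above a positive number, half of its square would lie at $k\le{\rm const}\cdot n$. By Eq.(15) the $n$-th weight would exceed ${\rm const}/n$, which is not summable.

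Let $n_1=\lceil\lambda T/\tau_K\rceil$ with $\lambda$ fixed. For $n\le n_1$, the squared norm of $\hat a^{(n)}$ at $k>K$ is at most
$$\epsilon|\hat b|^2,\qquad \epsilon=(C_\delta\,n_1p/K)^2\to0 .$$
By Eq.(16), the weight of these terms at $k>K$ is at most $C\eta\tau_Kn_1\epsilon|\hat b|^2\le C\lambda\epsilon|\hat b|^2$, which tends to zero.

The terms with $n\ge n_1$ have total weight at most $\|\hat a^{(n_1)}\|^2$. For $n<n_1$, Eq.(15) gives
$$\|\hat a^{(n+1)}\|^2\le(1-c\eta\tau_K)\|\hat a^{(n)}\|^2+c\eta\tau_K\,\epsilon|\hat b|^2 .$$
Hence $\|\hat a^{(n_1)}\|^2\le(Ce^{-c\lambda/2}+\epsilon)|\hat b|^2$. We take the limit, then let $\lambda\to\infty$ and $\delta\to0$. The weight outside the cloud vanishes, and (B) follows from section 4.

**Exhaustion of the cloud.** We now prove (C). The essential point is that the data of $\psi$ on the shell are negligible. For $\psi^0$ this was seen in section 4. For $\psi^1$, the data on $\mathcal I^-$ have the transform $Z_je^{-izL}\hat a_j$. Subtracting their norm from the total, the mean square of the data on the shell is
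$$e^{-2\eta L}\sum_{j\in\mathcal C}\int\frac{d\omega}{2\pi}\,(y_j-|Z_j|^2)\,|\hat a_j|^2 . \tag{31}$$
By Eq.(22), it suffices to integrate over a compact set of $\omega\ne0$.

At fixed $k$, both $y_k$ and $|Z_j|^2$ tend to $\Gamma_k(\omega)>0$. This follows from the continuity of the Jost solution and from $\eta L\to0$. By Eq.(22), the channels with $k\le k_0$ then give a vanishing contribution, for any fixed $k_0$.

For the other channels, restrict $S$ and $R$ to $\mathcal C$ and put $X=S^\dagger R$. We have the identity
$$(S-R)^{-1}(1-RR^\dagger)\big[(S-R)^{-1}\big]^\dagger=(1-X)^{-1}+(1-X^\dagger)^{-1}-1 .$$
Its diagonal element $H_j(z)$ is a positive harmonic function in the lower half plane. Keeping only the channel $e$ in $1-RR^\dagger$, and using $|\hat b|^2\le y_e|\hat f|^2$, we get $|\hat a_j|^2\le|\hat f|^2H_j$.

At $z=-i(1+\eta)$ and for $k\le\Lambda$, we have $\rho\ge c$ on $[-L,1-L]$. Eq.(14) then gives $\|X\|\le1-c$ at that point. The Poisson inequality for positive harmonic functions yields
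$$\int\frac{d\omega}{\pi}\,\frac{H_j(\omega-i\eta)}{1+\omega^2}\le H_j\big(-i(1+\eta)\big)\le C . \tag{32}$$
With Eq.(16), the channels with $k>k_0$ contribute to Eq.(31) at most
$$C\Big(\eta\sum_{j\in\mathcal C}\tau_{k_j}+e^{-k_0/2}\Big). \tag{33}$$
Taking the limit and then $k_0\to\infty$, we find that Eq.(31) tends to zero.

A shift of $s$ by one unit gives the same conclusion on the surface $v=1$. Nearly all the norm of $\psi$ therefore reaches $\mathcal I^-$ at $v>1$, where it is unaffected by the collapse and by the closing. Denoting by $\Sigma f$ the data of $\psi$ on $\mathcal I^-$, we have
$$A(f^s)=\Psi_{\mathcal I^-}(\Sigma f^s)+\text{negligible},\qquad \|\Sigma f\|\to\|f\| .$$
The map $\Sigma$ is a contraction, so $(1-\Sigma^\dagger\Sigma)f\to0$. It commutes with time translations, and hence with $\theta(-\omega)$. Consequently
$$G_s\simeq(\Sigma f_1,\theta(-\omega)\Sigma f_2)\to G_0 ,$$
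which proves (C).

## 6. The Cloud and the Achronon.

The source term which Englert attributes to the star is not required at the time $M\ln M$. In the two-dimensional description of a single partial wave, the wall does appear as a source. It is exactly compensated by a sink in the other partial waves, and everything emitted was created from the vacuum during the ignition period. Neither the temperature nor the greybody factors are put in by hand. The temperature is fixed by Eq.(11), and the greybody factors appear because the wall, although lossless, returns almost nothing to the low partial waves until the cloud is spent.

With the bound $B\sim M$, the vacuum supplies of order $M$ Hawking quanta instead of $\ln M$. This is also the natural limit of a calculation in a fixed geometry. In a time $T$ the Hawking flux removes a mass of order $T/M^2$, while the wall lies at $r-2M\simeq2M/B$. For $B\lesssim M$ and $T\ll MB$, the first quantity is small compared to the second.

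Our statements hold for any large $B$. For a wall at a proper distance of one Planck length, $B\sim M^2$, they give the full evaporation time $M^3$. The frequencies involved are then of order $M$ rather than $e^{M^2}$, but they do violate the taming criterion, and the loss of mass is no longer negligible. We therefore make no claim about complete evaporation.

Three further limitations should be kept in view. We have treated fermions, for which the Pauli principle makes the closing of the wall harmless, and have not proved the bosonic analogue. Our statements concern fixed packets, and do not bound the energy that a violent closing could put into frequencies much larger than $1/M$. Finally, the optimal wall acts nonlocally on the sphere. Whether a local wall can pass from the time $M\sqrt B/\ln B$ of statement (B) to the optimal time $MB$ remains open.
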